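\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\overline{K}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\tor}{\phi_{\mathrm{tor}}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\disc}{\mathbb{D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
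\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}

\title{Lehmer's problem for Drinfeld modules with exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nontorsion point of degree $D$ on a Drinfeld module of generic
characteristic over a global function field has canonical height at least
$c(\epsilon)D^{-2-\epsilon}$. Nothing is assumed about the rank, the
endomorphisms or the reductions of the module. The proof compares two
estimates for the ramification of the field generated by several conjugates of
a small point. One comes from equidistribution and the other from
differentiation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In 1933, Lehmer (\cite{Lehmer}) asked whether the Mahler measure of an integer
polynomial can be larger than $1$ and yet arbitrarily close to $1$. The
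expected answer is that every nonzero algebraic number of degree $D$, other
than a root of unity, has height at least $c/D$. Dobrowolski (\cite{Dob})
proved this up to a power of $\log D$, using the fact that $x\mapsto x^p$
reduces to the Frobenius map modulo $p$. The same question makes sense for the
N\'eron--Tate height on an elliptic curve. Nearly optimal bounds are known when
some Frobenius map lifts to an endomorphism of the curve: see Laurent
(\cite{Laurent}) for complex multiplication and Mello (\cite{Mello}) for curves
with a supersingular prime. For an arbitrary elliptic curve over a number
field, Masser (\cite{Masser}) obtained the bound $cD^{-3}(\log 2D)^{-2}$.

Now let $K$ be a finite extension of $\Fq(t)$, and let $\phi$ be a Drinfeld
module of rank $r$ and generic characteristic over $K$. Denis (\cite{Denis})
attached a canonical height $\hhat$ to $\phi$. The analog of Lehmer's problem,
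which goes back to his paper, is to prove that
\begin{equation}\label{conj}
\hhat(x)\ge \frac{c}{[K(x):K]}
\end{equation}
for all nontorsion $x\in\bK$. The division points of a fixed point show that
one cannot hope for more.

Denis proved a bound of Dobrowolski's quality for separable points of the
Carlitz module. Demangos (\cite{Demangos}) and Bosser and Galateau (\cite{BG})
obtained such bounds for modules with many supersingular primes or with complex
multiplication. These proofs need lifts of Frobenius, and a Drinfeld module
may have no supersingular prime at all (Poonen, \cite{PoonenSS}). Other results
restrict the point: David and Pacheco (\cite{DP}) treated abelian extensions of
$K$, and Ghioca (\cite{Ghioca}) proved polynomial bounds under local
hypotheses. For an arbitrary point on an arbitrary module, Bosser and Galateau
(\cite{BG}) gave a bound that is polynomial in the degree, with an exponent
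that grows with $r$.

We do not reach \eqref{conj}, but we show that any exponent larger than $2$
works for every Drinfeld module.

\begin{theorem}\label{main}
Let $K$ be a finite extension of $\Fq(t)$, let $\phi:\Fq[t]\to K\{\tau\}$ be a
Drinfeld module of generic characteristic, and let $\epsilon>0$. There is a
constant $c=c(\phi,K,\epsilon)>0$ such that every nontorsion $x\in\bK$
satisfies
$$\hhat(x)\ge\frac{c}{[K(x):K]^{2+\epsilon}}.$$
\end{theorem}

Drinfeld modules over other coefficient rings are covered as well, since
restriction to a subring $\Fq[t]$ changes neither the height nor the torsion.

Ghioca and Tucker (\cite[Theorem 3.1]{GT}) showed that if $F\in K[Z]$ is the
minimal polynomial of a nontorsion point $x$, then $(\deg F)\hhat(x)$ is a sum
of local Mahler measures of $F$, each one a limit of averages over torsion
points. Their finiteness theorem for integral points comes from the positivity
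of this sum. Theorem~\ref{main} says how positive it is.

\begin{cor}
Normalize the absolute values of $K$ so that the product formula holds. If
$F\in K[Z]$ is irreducible and its roots are not torsion, then
$$\sum_{v}\ \lim_{\deg a\to\infty}\frac{1}{q^{r\deg a}}
\sum_{\phi_a(y)=0}\log|F(y)|_v\ \ge\
\frac{c(\phi,K,\epsilon)}{(\deg F)^{1+\epsilon}}.$$
\end{cor}

Here is the idea of the proof. Suppose that $x$ has degree $D$ and height at
most $D^{-2-\epsilon}$, and put $\ell=\frac1r\log_qD$. An analog of Mahler's
discriminant inequality (\cite{Mahler}) bounds the logarithmic root
discriminant of $K(x)/K$ by $\ell+O(1)$. In the other direction, a Moore
determinant with one column of derivatives shows that sufficiently many
independent conjugates of $x$ generate a field whose logarithmic root
discriminant exceeds $(2+\epsilon/2)\ell$. The two estimates are incompatible
if every element of an inertia group moves about half of the conjugates, or
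more. In a primitive permutation group, elements with smaller support are
known to come from wreath products and alternating groups. For those elements
we note that ramification forces a difference $x-x'$ of conjugates to reduce to
zero. This cannot happen often, because these differences and their multiples
form a large set of small points, which must be well distributed.

Several ingredients have earlier sources. Our use of energy follows Favre and
Rivera-Letelier (\cite{FRL}) and Baker and Rumely (\cite{BR}). Averaging local
heights over multiples of a point appears in Hindry and Silverman (\cite{HS}).
Conjugates are used as a supply of independent small points by Amoroso and
David (\cite{AD}) and by Galateau and Mah\'e (\cite{GaMa}). We rely on two deep
theorems. The first is the open image theorem of Pink and R\"utsche
(\cite{PR}). The second is the theorem of Guralnick and Magaard (\cite{GM}) on
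minimal degrees, which depends on the classification of finite simple groups.

The paper is arranged as follows. Section~\ref{notation} sets up notation and
collects standard facts. In Section~\ref{equi} we bound ramification from above
by equidistribution, and in Section~\ref{lower} we bound it from below.
Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{further}
discusses what separates it from \eqref{conj}.

\section{Notation}\label{notation}

\subsection{Drinfeld modules}
Let $q$ be a power of the prime $p$, let $A=\Fq[t]$, and let $\tau(z)=z^q$. The
module $\phi$ is the $\Fq$-algebra homomorphism $a\mapsto\phi_a$ from $A$ to
$K\{\tau\}$ determined by $\phi_t=t+a_1\tau+\dots+a_r\tau^r$, where $r\ge1$ and
$a_r\ne0$. We write $\phi[a]$ for the kernel of $\phi_a$ in $\bK$, and $\tor$
for the torsion submodule. The image $\bar z$ of $z$ in $\bK/\tor$ is called
the \emph{class} of $z$. The classes form a vector space over $\Fq(t)$. For a
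point $z\in\bK$ we put $\deg z=[K(z):K]$.

All logarithms are to the base $q$ unless another base is shown. The letters
$C$ and $c$ denote positive constants that depend only on $\phi$ and $K$ and
may change from line to line.

\subsection{Valuations and heights}
Normalize the absolute values of $\Fq(t)$ by $|t|_\infty=q$ and
$|P|_P=q^{-\deg P}$ for monic primes $P$. Let $L$ be a finite extension of
$\Fq(t)$. If $w$ is a place of $L$ above a place $u$ of $\Fq(t)$, then
$|\cdot|_w$ denotes the extension of $|\cdot|_u$, and
$n_w=[L_w:\Fq(t)_u]/[L:\Fq(t)]$. We call $w$ infinite if $u=\infty$, and finite
otherwise. For a family $f=(f_w)$ of real numbers we write
$$\int f=\sum_w n_wf_w .$$
Thus $\int\log|z|=0$ for $z\neq0$, and $\int\log^+|t|=1$. Such integrals do
not change when $L$ is enlarged. For each place $v$ of $K$ we fix an embedding
of $\bK$ in the completed algebraic closure $\bC_v$ of $K_v$. If $L/K$ is
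Galois with group $G$ and $z\in L$, then
$\int f(z)=\sum_vn_v\frac1{\#G}\sum_{g\in G}f_v(gz)$.

The local and global canonical heights are
$$\hhat_v(z)=\lim_{n\to\infty}q^{-rn}\log^+|\phi_{t^n}(z)|_v,\qquad
\hhat(z)=\sum_wn_w\hhat_w(z).$$
We have $\hhat_v(z\pm z')\le\max(\hhat_v(z),\hhat_v(z'))$ and
$\hhat_v(\phi_a(z))=q^{r\deg a}\hhat_v(z)$ for $a\ne0$. The function $\hhat$
vanishes exactly on $\tor$, and only finitely many points have bounded degree
and bounded height. See \cite{Denis} and \cite{Poonen}.

\subsection{Normalizations and torsion points}\label{normal}
An isogeny multiplies $\hhat$ by its degree. Hence the truth of
Theorem~\ref{main} is unaffected by an isogeny over $\bK$, or by a change in
the finite extension of $\Fq(t)$ over which $\phi$ is defined. Every Drinfeld
module is isogenous to one whose endomorphism ring is a maximal order, and
endomorphisms are defined over a separable extension of any field of definition
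(\cite[Section 4.7]{Goss}). We may therefore assume the following.
\begin{itemize}
\item The ring $\cO$ of endomorphisms of $\phi$ over $\bK$ is a Dedekind
domain, and its elements are defined over $K$.
\item We have $a_r=1$, and $K$ is separable over $\Fq(t,a_1,\dots,a_{r-1})$.
\end{itemize}

For a nonzero ideal $\fa$ of $\cO$ we have $\phi[\fa]\cong(\cO/\fa)^{r'}$, where
$r'$ is a fixed divisor of $r$. Put $\|\fa\|=\#\phi[\fa]$. For $0\ne\alpha\in\cO$
put $\|\alpha\|=\|\alpha\cO\|$, so that $\hhat(\alpha z)=\|\alpha\|\hhat(z)$.
Since the class group of $\cO$ is finite, each $\fa$ contains some $\alpha\ne0$
with $\|\alpha\|\le C\|\fa\|$. The number of divisors of $\fa$ is
$\|\fa\|^{o(1)}$ as $\|\fa\|\to\infty$. We denote by $\ann(\xi)\subset\cO$ the
annihilator of a torsion point $\xi$.

Pink and R\"utsche (\cite{PR}) proved that the image of $\Gal(\Ks/K)$ in the
group $\GL_{r'}(\widehat\cO)$ of automorphisms of $\tor$ is open. So the
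conjugates of $\xi$ make up a proportion at least $c$ of the points with
annihilator $\ann(\xi)$. In particular, for each $\theta>0$,
\begin{equation}\label{open}
\deg\xi\ge c(\theta)\,\|\ann(\xi)\|^{1-\theta}.
\end{equation}

\subsection{Neighborhoods of the filled Julia sets}\label{julia}
Let $S$ be the finite set of places of $K$ at which some coefficient of
$\phi_t$ is not integral. It contains the infinite places. The symbol $C_v$
denotes a nonnegative constant that vanishes for $v\notin S$. Let
$\disc(R)\subset\bC_v$ be the closed disc of radius $R$ about $0$.

For $v\in S$ fix $R_v>1$ so large that $\hhat_v(z)=\log|z|_v$ when
$|z|_v\ge R_v$, and $\hhat_v\le\log R_v$ on $\disc(R_v)$. For $v\notin S$ the
same holds with $R_v=1$. Thus $|\hhat_v(z)-\log^+|z|_v|\le C_v$. For $n\ge0$ let
$$U_{v,n}=\{z\in\bC_v:\ \hhat_v(z)\le q^{-rn}\log R_v\},$$
and let $\disc(R_{v,n})$ be the largest disc about $0$ inside $U_{v,n}$. If
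$\deg a=n$, then $U_{v,n}=\phi_a^{-1}(\disc(R_v))$, and $\phi_a$ maps
$\disc(R_{v,n})$ onto $\disc(R_v)$. Therefore
\begin{equation}\label{cosets}
U_{v,n}=\phi[a]+\disc(R_{v,n}).
\end{equation}
The radii $R_{v,n}$ are nonincreasing in $n$, and they equal $1$ for
$v\notin S$. We have $|\phi_t(z)|_v\le\max(1,|t|_v)|z|_v$ near $0$, and the
linear coefficient of $\phi_{t^n}$ is $t^n$. These two facts give
\begin{equation}\label{radii}
\bigl|\log R_{v,n}+n\log^+|t|_v\bigr|\le C_v .
\end{equation}

We measure how close a nonzero point $y\in\bK$ is to $0$ by
$$\lambda_n(y)=\int\log^+\frac{R_n}{|y|},$$
where $R_n$ stands for $R_{v,n}$ at the places above $v$. This quantity is
Galois invariant and nonincreasing in $n$. If $\deg a=l$, then $\phi_a$ maps
$\disc(R_{v,n+l})$ into $\disc(R_{v,n})$. So the Schwarz lemma gives
\begin{equation}\label{schwarz}
\lambda_{n+l}(y)\le\lambda_n(\phi_a(y))\qquad\text{if }\phi_a(y)\ne0 .
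\end{equation}

\subsection{Differents and differentials}\label{diffs}
For a finite separable extension $M/K$ with different $\fD$, put
$\fd_w=-\log|\fD|_w$ and
$$\fd(M)=\sum_wn_w\fd_w .$$
This is the logarithmic root discriminant of $M/K$. It can only grow when $M$
is enlarged.

If $w$ lies above the place $v$ of $K$ and $\pi_v\in K$ is a uniformizer, put
$|dz|_w=|dz/d\pi_v|_w$ for $z\in M$. Differentiating the minimal polynomial of
a generator of the valuation ring of $M_w$ gives $\log|dz|_w\le\fd_w$ for
integral $z$. Applying this to $z$ or to $1/z$, we get
\begin{equation}\label{dz}
\log|dz|_w\le\fd_w+2\log^+|z|_w\le\fd_w+2\hhat_w(z)+C_v .
\end{equation}
By the product formula, $\int\log|\omega|$ has the same value for all nonzero
differentials $\omega$ of $\Ks$. These definitions also make sense over the
base field $K^{1/p^e}$, and this value is then divided by $p^e$.

For $v\in S$ choose $b_v\in\{t,t+1\}$ with $|b_v|_v\ge1$. Let $E_v$ be the field
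obtained from the maximal tamely ramified extension of $K_v$ by adjoining
$\phi[b_v^n]$ for all $n$. The next lemma is known (see Gardeyn,
\cite{Gardeyn}), and we recall the argument.

\begin{lemma}\label{bounded}
The numbers $-\log|\fD_{E/K_v}|_v$ are bounded as $E$ runs over the finite
extensions of $K_v$ in $E_v$.
\end{lemma}

\begin{proof}
It is enough to show that, over some finite separable extension $K'$ of $K_v$,
the upper ramification breaks of $K'E_v/K'$ are bounded
(\cite[Chapter IV]{Serre}). If $v$ is infinite, all torsion is defined over the
field generated by the period lattice, and we are done.

If $v$ is finite, choose $K'$ over which $\phi$ has a Tate uniformization by a
module $\psi$ of good reduction and a lattice $\Lambda\subset K'$
(\cite[Section 7]{Drinfeld}). Let $b=b_v^n$. Then $\phi[b]$ lies in the field
generated by $\psi[b]$, which is unramified, and by the roots of
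$\psi_b(z)=\gamma$ for $\gamma$ in a basis of $\Lambda$. Factor $\psi_b$
through the quotients by the $\mathbb{F}_p$-hyperplanes of $\psi[b]$. We see
that, over the maximal unramified extension of $K'$, these roots generate a
compositum of extensions $y^p-y=u\gamma$ with $u$ a unit. The breaks of such
extensions are bounded in terms of $\gamma$.
\end{proof}

\section{Equidistribution and ramification}\label{equi}

Our aim in this section is Proposition~\ref{sieve}. It says that inertia rarely
moves a small point $z$ into a given set of conjugates $z'$, provided that the
differences $z-z'$ have many conjugates. We start from the positivity of energy.

\begin{lemma}\label{energy}
There is a positive semidefinite symmetric kernel $\langle\ ,\ \rangle$ on the
set of pairs $(z,n)\in\bK\times\bZ_{\ge0}$ such that, for $n\le n'$,
$$\langle(z,n),(z',n')\rangle\le\hhat(z)+\hhat(z')+Cq^{-rn}+
\begin{cases}-\lambda_n(z-z')&\text{if }z\ne z',\\
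n+C&\text{if }z=z'.\end{cases}$$
\end{lemma}

\begin{proof}
Fix $v$. For discs $\Delta=z+\disc(R)$ and $\Delta'=z'+\disc(R')$ of positive
radii, put $[\Delta,\Delta']=-\log\max(|z-z'|_v,R,R')$ and
$\hhat_v(\Delta)=\sup_\Delta\hhat_v$. For large $T$, the number
$T+[\Delta,\Delta']$ is the measure of the set of $u\le T$ such that
$\Delta\cup\Delta'$ lies in one closed disc of radius $q^u$. Closed discs of a
given radius are equal or disjoint. Hence $[\ ,\ ]$ is positive semidefinite on
real combinations of discs whose coefficients sum to zero.

Let $\nu_j$ be the average of the discs $\xi+\disc(R_{v,j})$ over
$\xi\in\phi[t^j]$. As $\phi_{t^j}$ is monic and additive,
$$-[\Delta,\nu_j]=q^{-rj}\log\max\bigl(\sup_\Delta|\phi_{t^j}|_v,R_v\bigr)
=\max\bigl(\hhat_v(\Delta),q^{-rj}\log R_v\bigr).$$
So $[\Delta-\nu_j,\Delta'-\nu_j]$ tends to
$[\Delta,\Delta']+\hhat_v(\Delta)+\hhat_v(\Delta')$, and the latter kernel is
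positive semidefinite. Define $\langle(z,n),(z',n')\rangle$ by evaluating it on
$z+\disc(R_n)$ and $z'+\disc(R_{n'})$ and integrating over all places. We have
$\hhat_v(z+\disc(R_{v,n}))\le\hhat_v(z)+C_vq^{-rn}$. The stated bound now
follows from the product formula if $z\ne z'$, and from \eqref{radii} if
$z=z'$.
\end{proof}

\begin{cor}\label{mahler}
Let $Y\subset\bK$ be a nonempty finite set of points of height at most $h\le1$,
and let $n\ge0$.
\begin{enumerate}
\item We have
$\displaystyle\frac1{\#Y}\sum_{y\ne y'\in Y}\lambda_n(y-y')\le
n+C+C\,\#Y\,(h+q^{-rn})$.
\item Suppose that $0\notin Y$. Let $u_y\ge0$ be weights, and put $W=\sum u_y$
and $W_2=\sum u_y^2$. Then
$$\sum_{y\in Y}u_y\lambda_n(y)\le
C(n+1)\bigl(\sqrt{W_2}+W\sqrt h+Wq^{-rn}\bigr).$$
\end{enumerate}
\end{cor}

\begin{proof}
For (1), pair $\sum_y(y,n)$ with itself. For (2), let $\nu=\sum u_y\,(y,2n)$.
Lemma~\ref{energy} gives $\langle(0,n),(0,n)\rangle\le n+C$, together with
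\begin{align*}
\langle\nu,\nu\rangle&\le(2n+C)W_2+W^2(2h+Cq^{-2rn}),\\
\sum u_y\lambda_n(y)&\le W(h+Cq^{-rn})-\langle(0,n),\nu\rangle .
\end{align*}
Now use the Cauchy--Schwarz inequality.
\end{proof}

Next we spread the ramification of a Galois extension over the elements of its
Galois group. For a function $\fm$ on a finite set, $\fm(\Sigma)$ denotes the
sum of its values on a subset $\Sigma$.

\begin{proposition}\label{measure}
Let $L/K$ be a finite Galois extension with group $G$. There is a function
$\fm:G\setminus\{1\}\to[0,\infty)$, invariant under conjugation, with the
following properties.
\begin{enumerate}
\item For each subgroup $H$ of $G$, we have $\fd(L^H)\le\fm(G\setminus H)+C$.
\item If $z\ne z'$ are conjugate points of $L$ and $n\ge0$, then
$$\fm\{\sigma:\sigma z=z'\}\le\lambda_n(z-z')+C(n+1)q^{rn}\hhat(z).$$
\end{enumerate}
The same holds over $K^{1/p^e}$, with constants independent of $e$.
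\end{proposition}

\begin{proof}
For $v\in S$ choose a finite extension $F_v$ of $K_v$ in $E_v$. For $v\notin S$
let $F_v=K_v$. Let $G_v=\Gal(LF_v/F_v)\subset G$, and let $\beta$ generate the
valuation ring of $LF_v$ over that of $F_v$. Put
$i_v(\sigma)=-\log|\sigma\beta-\beta|_v$ for $1\ne\sigma\in G_v$, and
$i_v(\sigma)=0$ for $\sigma\notin G_v$. Define
$$\fm(\sigma)=\sum_vn_v\frac1{\#G}\sum_{g\in G}i_v(g\sigma g^{-1}).$$
By \cite[Chapter IV, \S1]{Serre}, the different of $L^HF_v/F_v$ satisfies
$-\log|\fD|_v=\sum_{\sigma\notin H}i_v(\sigma)$. Apply this to all conjugates
of $H$. Then (1) follows from Lemma~\ref{bounded} and the transitivity of the
different.

Let $u\in LF_v$ be integral, with stabilizer $H_u$ in $G_v$, and let
$\sigma\in G_v\setminus H_u$. Write $u=f(\beta)$, where $f$ has integral
coefficients in $F_v$. The polynomial $f(T)-u$ is divisible by
$\prod_{g\in H_u}(T-g\beta)$. Applying $\sigma$ and setting $T=\beta$, we obtain
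Tate's inequality
\begin{equation}\label{tate}
\sum_{\sigma'\in\sigma H_u}i_v(\sigma')\le-\log|u-\sigma u|_v .
\end{equation}

We use this to bound $I_v=\sum_{\sigma z=z'}i_v(\sigma)$. We may assume that
some $\sigma\in G_v$ sends $z$ to $z'$. Suppose first that $z\in U_{v,n}$. If
$v\notin S$, take $u=z$. If $v\in S$ and $F_v$ is large enough, then by
\eqref{cosets} we may take $u=(z-\xi)/\varpi$, where $\xi,\varpi\in F_v$ and
$|\varpi|_v\ge R_{v,n}$ is as close to $R_{v,n}$ as we like. Thus
$I_v\le\log^+(R_{v,n}/|z-z'|_v)$, up to an error that vanishes for $v\notin S$
and tends to $0$ as $F_v$ increases to $E_v$. If $z\notin U_{v,n}$, take $u=z$
or $u=1/z$ to get
$$I_v\le\log^+\frac{R_{v,n}}{|z-z'|_v}+|\log R_{v,n}|+2\log^+|z|_v .$$
The last two terms add up to at most $C(n+1)q^{rn}\hhat_v(z)$. This is clear for
$v\notin S$, and for $v\in S$ it holds because $q^{rn}\hhat_v(z)>\log R_v>0$.

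Average over the conjugates of $(z,z')$ and sum over $v$. We obtain (2) up to an
error that, for fixed $z$, $z'$ and $n$, tends to $0$ as the $F_v$ increase.
Taking $z$ to be a generator of $L$ shows that the functions $\fm$ stay bounded
in this process. Any limit point of them satisfies (1) and (2).

Over $K^{1/p^e}$ we use the fields $F_v^{1/p^e}$. The bound of
Lemma~\ref{bounded} is then divided by $p^e$, and nothing else changes.
\end{proof}

Keep this notation. Let $z\in L$, and let $\cZ$ be a set of conjugates $z'$ of
$z$ for which $z-z'$ is not torsion. Split $\cZ$ into parts $\cZ_i$ according to
the Galois orbit of the class of $z-z'$, and define
$$Q(z,\cZ)=\sum_i\frac{(\#\cZ_i)^2}{d_i},\qquad
d_i=\min_{z'\in\cZ_i}\deg(z-z').$$
Note that $Q(z,\cZ)\le(\#\cZ)^2/\min_id_i$.

\begin{proposition}\label{sieve}
For each $\theta\in(0,1)$ there is $c(\theta)>0$ such that the following holds
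for all $D$ that are large in terms of $\theta$, $\phi$ and $K$. If
$\deg z\le D^{1/\theta}$ and $(\#\cZ)^2\,\hhat(z)\le D^{-\theta}$, then
$$\fm\{\sigma:\sigma z\in\cZ\}\le\bigl(1+\sqrt{Q(z,\cZ)}\bigr)D^{-c(\theta)}.$$
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $\theta$. Put $W=\#\cZ$, which we
may take to be positive. Let $l=\lfloor\theta\log D/(4r)\rfloor$, and let $n$ be
the least integer with $q^{rn}\ge WD^{\theta/4}$. Then $n=O(\log D)$. Among the
differences $z-z'$ with $z'\in\cZ_i$, let $y_i$ be one for which
$\lambda_{n+l}$ is largest. Let $Y_i$ be its Galois orbit.
Proposition~\ref{measure}(2) gives
\begin{equation}\label{sieve1}
\fm\{\sigma:\sigma z\in\cZ\}\le\sum_i\#\cZ_i\,\lambda_{n+l}(y_i)
+O(D^{-\theta/2}\log D).
\end{equation}

Let $\cP$ be the set of monic primes of $A$ of degree $l$, and let $N=\#\cP$.
For large $D$ we have $D^{\theta/(5r)}\le N\le D$. We claim that there are
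subsets $\cP_i\subset\cP$ with $\#\cP_i\ge N/2$ such that
\begin{itemize}
\item[(a)] $\phi_a$ is injective on $Y_i$ for each $a\in\cP_i$; and
\item[(b)] each point lies in $\phi_a(Y_i)$ for only $O(\log D)$ pairs $(i,a)$
with $a\in\cP_i$.
\end{itemize}
If $\phi_a$ is not injective on $Y_i$, then it is not injective on
$\phi_b(Y_i)$ for any $b$ prime to $a$. An equivariant map that is not
injective on an orbit divides its size by at least $2$. Hence (a) excludes at
most $\log_2\#Y_i=O(\log D)$ primes.

For (b), let $\overline Y_i$ be the set of classes of $Y_i$. These sets are
distinct. Form the graph whose edges join $(\overline Y_i,0)$ to
$(a\overline Y_i,1)$, for all $i$ and all $a\in\cP$. The subgroup of
$\Fq(t)^*$ generated by $\cP$ is torsion free, so it acts freely on the
nonempty finite sets of nonzero classes. Our graph is therefore a subgraph of a
disjoint union of copies of the grid $\bZ^N$.

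A subgraph of the grid with $s$ vertices has at most $s\log_2s$ edges. Indeed,
if a hyperplane orthogonal to an axis splits the vertices into nonempty sets of
sizes $s_1\le s_2$, then at most $s_1$ edges cross it, and we can use induction.
So every subgraph of our graph has a vertex of valency $O(\log D)$. Remove such
vertices one at a time, and orient the remaining edges at each away from it.
Every vertex then has $O(\log D)$ outgoing edges. Exclude from $\cP_i$ the
primes whose edges point away from $(\overline Y_i,0)$. This gives (b), and
proves the claim.

For each $i$ and each $a\in\cP_i$, put the weight $\#\cZ_i/(\#\cP_i\,\#Y_i)$ on
every point of $\phi_a(Y_i)$, and add up the weights at each point. The total
weight is $W$. By (b), we have $W_2=O(Q(z,\cZ)N^{-1}\log D)$. All these points
have height at most $2q^{rl}\hhat(z)\le2D^{-3\theta/4}W^{-2}$. By
\eqref{schwarz} and Corollary~\ref{mahler}(2), the sum in \eqref{sieve1} is
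$$O\Bigl((\log D)^2\bigl(\sqrt{Q(z,\cZ)/N}+D^{-\theta/4}\bigr)\Bigr),$$
and the proposition follows.
\end{proof}

\section{A lower bound for the different}\label{lower}

We now show that a field containing many small points must be highly ramified.
It is essential that the constant $1/r$ below matches the one that
Corollary~\ref{mahler}(1) gives when $q^{rn}$ is close to $\#Y$.

\begin{proposition}\label{moore}
Let $V\subset\Ks$ be an $\Fq$-vector space of finite dimension $s\ge1$. Let
$s_0$ be the dimension of $V_0=\{z\in V:\phi_t(z)\in V\}$. For each place $w$ of
$K(V)$ put $\gamma_w=\max_{z\in V}\hhat_w(z)$, and suppose that
$\int\gamma\le q^{-s}$. Then
\begin{equation}\label{poles}
\sum_{w\ \mathrm{finite}}n_w\log^+\max_{z\in V}|dz|_w
+\sum_{w\ \mathrm{infinite}}n_w\fd_w\ \ge\ \frac{s_0}r-C\log(qs).
\end{equation}
In particular, $\fd(K(V))\ge s_0/r-C\log(qs)$.
\end{proposition}

\begin{proof}
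Put $e=\lceil\log s\rceil$. We may assume that $s_0>e+r$, since otherwise the
right side of \eqref{poles} is negative. Let $\partial$ be differentiation with
respect to a separating element of $K$, extended to $\Ks$. Let $\phi_a^\partial$
be obtained by applying $\partial$ to the coefficients of $\phi_a$. Then
\begin{equation}\label{chain}
\partial(\phi_{t^j}(z))=t^j\partial z+\phi^\partial_{t^j}(z),\qquad
\deg_\tau\phi^\partial_{t^j}<rj .
\end{equation}
Since $K$ is separable over the field generated by the coefficients of
$\phi_t$, we have $\phi_t^\partial\ne0$.

The map $z\mapsto(\partial z)^{q^e}$ is $\Fq$-linear, so it agrees on $V$ with
some $f\in K(V)\{\tau\}$ of degree less than $s$ in $\tau$. By \eqref{chain},
$$f\phi_t-t^{q^e}f-\tau^e\phi_t^\partial$$
vanishes on $V_0$. We claim that this polynomial is not zero. That is clear if
$f=0$. Otherwise let $f_i\tau^i$ be the lowest term of $f$. If $i<e$, then the
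coefficient of $\tau^i$ is $f_i(t^{q^i}-t^{q^e})\ne0$. If $i\ge e$, then
$f\phi_t$ has larger degree than the other two terms. This proves the claim.
So the polynomial has degree at least $s_0$ in $\tau$, and hence
$\deg_\tau f\ge s_0-r$.

Let $b=1+\deg_\tau f\le s$, and choose $z_1,\dots,z_b\in V$ linearly independent
over $\Fq$. Consider the $q^e$-fold differential
$$\Delta=\det\Bigl((dz_i)^{q^e},\ z_i,\ z_i^q,\ \dots,\ z_i^{q^{b-2}}
\Bigr)_{1\le i\le b}.$$
It is a nonzero multiple of the Moore determinant of the $z_i$, because $f$ has
degree exactly $b-1$. Thus $\Delta\ne0$ and $\int\log|\Delta|\ge-Cq^e$.

We now bound $\Delta$ from above. Write each $i\le b-2$ as $i=i_1+ri_2$ with
$0\le i_1<r$. Since $\phi_t$ is monic, we may replace the column given by
$\tau^i$ with the column given by $\tau^{i_1}\phi_{t^{i_2}}$. The entries of
the new column have $\log|\cdot|_w\le q^i\gamma_w+C_v$. So the cofactors of the
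first column have $\log|\cdot|_w\le q^s\gamma_w+C_vs$, and the integral of this
bound is at most $Cs$.

At the finite places we expand along the first column as it stands. At the
infinite places, let $j=\lfloor(b-1-e)/r\rfloor$. Then
$\tau^e\phi^\partial_{t^j}$ has degree at most $b-2$. By \eqref{chain}, we may
therefore replace the first column with $(t^{-j}\,d\phi_{t^j}(z_i))^{q^e}$. By
\eqref{dz},
$$\log|t^{-j}\,d\phi_{t^j}(z_i)|_w\le-j+\fd_w+2q^s\gamma_w+C_v .$$
Writing $\Pi$ for the left side of \eqref{poles}, we conclude that
$$-Cq^e\le\int\log|\Delta|\le q^e(\Pi-j+C)+Cs .$$
As $q^e\ge s$, we get $\Pi\ge j-C$, which gives \eqref{poles}. The last
assertion follows from \eqref{dz}.
\end{proof}

\begin{cor}\label{independent}
Fix $k\ge1$. Let $x_1,\dots,x_k\in\Ks$ have linearly independent classes and
heights at most $h$. Then, as $h\to0$,
$$\fd(K(x_1,\dots,x_k))\ge\Bigl(\frac{k}{k+r}-o(1)\Bigr)\frac{\log(1/h)}r .$$
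\end{cor}

\begin{proof}
Let $l$ be the largest integer with $kq^{(k+r)l}h\le1$. Let $V$ be the span of
the points $\phi_{t^j}(x_i)$ with $j<l$. Then $s=kl$ and $s_0\ge k(l-1)$, while
$\int\gamma\le kq^{rl}h\le q^{-s}$. Apply Proposition~\ref{moore}.
\end{proof}

\begin{cor}\label{torsionfield}
If $\xi\ne0$ is a torsion point and $s=\log\|\ann(\xi)\|$, then
$\fd(K(\xi))\ge s/r-C\log(qs)$.
\end{cor}

\begin{proof}
Apply \eqref{poles} to $V=\phi[\ann(\xi)]$, for which $s_0=s$. The infinite
places contribute at most $C$, because $V$ is defined locally over the field
generated by the periods. For each finite place $v$ of $K$ put
$\Pi_v=\max_{z\in V}|dz|_v$. We obtain
\begin{equation}\label{fullpoles}
\sum_{v\ \mathrm{finite}}n_v\log^+\Pi_v\ge s/r-C\log(qs).
\end{equation}
It remains to compare $\Pi_v$ with $|d\xi'|_v$ for the conjugates $\xi'$ of
$\xi$.

Torsion points are bounded in $\bC_v$. So there are constants $\rho_v\ge1$,
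equal to $1$ for $v\notin S$, such that $|d\phi_t(z)-t\,dz|_v\le\rho_v$ for all
$z\in\tor$. By induction on $\deg a$, we have $|d\phi_a(z)-a\,dz|_v\le\rho_v$
for all $a\in A$. Let $P\in A$ be the prime below $v$. For each $i\ge0$ with
$|P|_v^i\Pi_v>\rho_v$, the set
$$V_i'=\{z\in V:|dz|_v<|P|_v^i\Pi_v\}$$
is an $A$-submodule. The quotient $V/V_i'$ is killed by $P^{i+1}$ but not by
$P^i$, so it has at least $q^{(i+1)\deg P}$ elements. By the open image theorem,
the $P$-primary components of the $\xi'$ are uniformly distributed on a subset
of density at least $c$ in the $P$-primary part of $V$. Hence the proportion of
the $\xi'$ that lie in $V_i'$ is at most $Cq^{-(i+1)\deg P}$.

Summing over $i$, we see that the average of $\log\max(\rho_v,|d\xi'|_v)$ falls
short of $\log^+\Pi_v$ by at most $Cq^{-\deg P}\deg P$. It does not fall short
at all unless $V$ has nonzero $P$-torsion. The degrees of the primes with this
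property add up to at most $s$, so the sum of $q^{-\deg P}\deg P$ over them is
at most $\log(qs)$. Now \eqref{fullpoles} and \eqref{dz} give the result.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Fix $0<\epsilon\le1$ and put $\kappa=2+\epsilon$. Fix an integer $k\ge2$ and a
number $0<\delta<1/2$ such that
\begin{equation}\label{choices}
\frac1{1/2-\delta}<2+\frac\epsilon2<\frac{\kappa k}{k+r}.
\end{equation}
From now on constants may depend on $\epsilon$. We will consider nontorsion
points $x$ of large degree $D$ with $\hhat(x)\le D^{-\kappa}$. We write
$\ell=\frac1r\log D$. The symbol $o(1)$ denotes a quantity that tends to $0$ as
$D\to\infty$, at a rate depending only on $\phi$, $K$ and $\epsilon$.

\subsection{A minimal counterexample}
Let $p^e$ be the inseparable degree of such a point $x$. Then $K(x)$ is a
separable extension of $K^{1/p^e}$. Let $L$ be the Galois closure of this
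extension, let $G$ be its group, and let $\fm$ be given by
Proposition~\ref{measure}. Let $X=Gx$, and let $G_x$ be the stabilizer of $x$.
Proposition~\ref{measure}(2) and Corollary~\ref{mahler}(1), with
$n=\lceil\ell\rceil$, give
\begin{equation}\label{upper}
\fm(G\setminus G_x)\le\ell+C .
\end{equation}

Suppose that $e\ge1$, and take differentials and differents over $K^{1/p^e}$.
Then $d$ vanishes on $K$, and $dx\ne0$ because $d$ does not vanish on $K(x)$.
Let $j=\lfloor\kappa\ell\rfloor$, so that $\hhat(\phi_{t^j}(x))\le1$ and
$dx=t^{-j}d\phi_{t^j}(x)$. Apply \eqref{dz} to $x$ at the finite places and to
$\phi_{t^j}(x)$ at the infinite ones. Together with
Proposition~\ref{measure}(1) and \eqref{upper}, this gives
$$-C\le\int\log|dx|\le\ell-j+C,$$
which is false for large $D$. So we need only consider separable points.

Assume that Theorem~\ref{main} fails. Given $D_0$, choose $x$ to minimize
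$\hhat(x)(\deg x)^\kappa$ among the nontorsion points of $\Ks$ of degree at most
$D_0$. Letting $D_0\to\infty$, we get a sequence of points $x$ with
$D=\deg x\to\infty$ and $\hhat(x)\le D^{-\kappa}$. For every nontorsion
$z\in\Ks$ and every $T\ge1$, they satisfy
\begin{equation}\label{minimal}
\hhat(z)\le T\,\hhat(x)\quad\Longrightarrow\quad\deg z\ge T^{-1/\kappa}D .
\end{equation}
We will derive a contradiction. For $Y\subset X$ put
$$\mu(Y)=\fm\{\sigma:\sigma x\in Y,\ \sigma x\ne x\}.$$
Let $B_0$ be the set of points of $X$ that have the same class as $x$.

\subsection{Conjugates that differ by torsion}

\begin{lemma}\label{kill}
Let $H$ be a subgroup of $G$, and let $z\in L$ have degree at most $D^C$. Let
$Y$ be the set of points of $Hz$ in the class of $z$.
\begin{enumerate}
\item The ideals $\ann(z-z')$, for $z'\in Y$, all divide an ideal $\fe$ with
$\log\|\fe\|=O(\log D)$.
\item There is a point $z'\in Y$ such that, for every nonzero
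$\alpha\in\ann(z-z')$, each class contains at most $D^{o(1)}$ points of the
orbit $H\alpha z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\bar z$ in $H$ is transitive on $Y$. By \eqref{open}, we have
$\log\|\ann(z-z')\|=O(\log D)$ for $z'\in Y$. Let $\fe$ be the least common
multiple of these ideals, and let $\fp^i$, with $i\ge1$, divide it exactly. The
condition $\fp^i\nmid\ann(z'-z'')$ defines an invariant partition of $Y$ into at
least two parts. So $\fp^i$ divides $\ann(z-z')$ for at least half of the $z'$.
Thus $\log\|\fe\|$ is at most twice the average of $\log\|\ann(z-z')\|$, which
proves (1).

The ideal $\fe$ has $D^{o(1)}$ divisors. Hence one of them equals $\ann(z-z')$
for at least $D^{-o(1)}\#Y$ points $z'$. A nonzero element $\alpha$ of that
divisor sends all these points to $\alpha z$. The fibers of $\alpha$ on $Y$ have
equal size, so $\#\alpha Y\le D^{o(1)}$. Since $\alpha$ is injective on classes,
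(2) follows.
\end{proof}

\begin{lemma}\label{smallsets}
If $Y\subset X$ and $\#(Y\setminus B_0)\le\sqrt D$, then $\mu(Y)=o(\ell)$.
\end{lemma}

\begin{proof}
For $x'\in X\setminus B_0$ we have $\deg(x-x')\ge D/2$, by \eqref{minimal}. Thus
$Q(x,Y\setminus B_0)\le2$, and Proposition~\ref{sieve} gives
$\mu(Y\setminus B_0)=o(1)$. It remains to bound $\mu(B_0)$. Let
$n=\lceil(1+\epsilon/2)\ell\rceil$. By Proposition~\ref{measure}(2),
$$\mu(B_0)\le\sum_{x'\in B_0\setminus\{x\}}\lambda_n(x-x')+o(1).$$

Let $\fe$ be given by Lemma~\ref{kill} for $z=x$ and $H=G$. For a proper ideal
$\fa$ dividing $\fe$, let $N_\fa$ be the number of $x'\in B_0$ with
$\ann(x-x')=\fa$. Choose $0\ne\alpha\in\fa$ with $\|\alpha\|\le C\|\fa\|$. Then
$\deg(\alpha x)\le D/N_\fa$, so \eqref{minimal} gives
$N_\fa\le C\|\fa\|^{1/2}$.

Apply Corollary~\ref{mahler}(1) to $\phi[\fa]$, with
$\min(n,\lceil\frac1r\log\|\fa\|\rceil)$ in place of $n$. This shows that the
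sum of $\lambda_n$ over $\phi[\fa]\setminus\{0\}$ is at most
$C\log\|\fa\|+C\|\fa\|q^{-rn}$. Since $\lambda_n$ is Galois invariant,
\eqref{open} now gives
$$\lambda_n(\xi)\le C\|\fa\|^{-3/4}+D^{-1-\epsilon/2+o(1)}
\qquad\text{if }\ann(\xi)=\fa .$$
The second term contributes $o(1)$ to our sum. The first contributes at most
$C\|\fa\|^{-1/4}$ for each $\fa$. We treat three kinds of ideals separately.

The ideals with $\|\fa\|\ge D^{1/(2r)}$ contribute $o(1)$, because $\fe$ has
$D^{o(1)}$ divisors.

The ideals that contain a power of a given prime $P\in A$ contribute at most $C$
in total, because at most $r$ primes of $\cO$ lie above $P$. The degrees of the
primes $P$ that occur add up to $O(\log D)$. So there are $o(\ell)$ of them.

The remaining ideals account for at most $D^{1/(4r)+o(1)}$ differences
$\xi=x-x'$. It is enough to show that each has $\lambda_n(\xi)\le Cq^{-n}$. Let
$v$ be infinite. The point $\xi$ is killed by some $a\ne0$ with
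$\deg a\le\log\|\fa\|\le\ell/2$. As $|\phi_a(z)|_v=|az|_v$ when $|az|_v<c$, we
get $|\xi|_v\ge cq^{-\ell/2}>R_{v,n}$ for large $D$. So $v$ contributes nothing.

Let $v$ be finite, lying above $P$. Choose $u\in\bC_v^*$ such that
$\psi_t=u^{-1}\phi_tu$ has integral coefficients and its reduction has positive
degree in $\tau$. For $v\notin S$ take $u=1$. The open unit disc is stable under
$\psi$, and $\psi_a$ is an isometry on it when $P\nmid a$. Since $\xi$ is not
killed by a power of $P$, we get $|\xi|_v\ge|u|_v$. Moreover, $\psi_{t^n}(z)$
has a unit coefficient in some degree at least $q^n$. Hence
$\log^+(R_{v,n}/|u|_v)\le C_vq^{-n}$. These estimates apply to every conjugate
of $\xi$, so $\lambda_n(\xi)\le Cq^{-n}$.
\end{proof}

\subsection{Blocks of small rank}
By a \emph{block} we mean a set $B=Hx$, where $H$ is a subgroup of $G$ that
contains the stabilizer of $\bar x$. Then $B\supset B_0$, the group $H$ is the
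stabilizer of $B$, and $[G:H]=D/\#B$. Distinct translates of $B$ have no class
in common. The \emph{rank} of $B$ is the dimension over $\Fq(t)$ of the span of
its set of classes $\overline B$. The block $B_0$ has rank $1$.

Let $x_1,\dots,x_j\in B$. An element of $G$ that moves some $x_i$ either lies
outside $H$, and so moves $x$, or sends $x_i$ to another point of $B$. Since
$\fm$ is invariant under conjugation, Proposition~\ref{measure}(1) and
\eqref{upper} give
\begin{equation}\label{inblock}
\fd(K(x_1,\dots,x_j))\le\ell+j\,\mu(B)+C .
\end{equation}

\begin{lemma}\label{lowrank}
Let $B$ be a block of rank less than $k$, with stabilizer $H$. Then
$\#B\le D^{1/\kappa+o(1)}$. Moreover, there is a nontorsion point $z\in L$ with
$$\hhat(z)\le D^{1+o(1)}\hhat(x),\qquad\#Hz\le D^{o(1)},\qquad\#H\bar z\le C .$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $A$-module spanned by $\overline B$. It is free of rank
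less than $k$. Let $U$ be the kernel of the action of $H$ on $\Lambda/t\Lambda$.
Then $[H:U]\le q^{k^2}$. The image of $U$ in $\GL(\Lambda)$ is a finite subgroup
of a congruence subgroup. So it is a $p$-group, and it acts unipotently.

Suppose first that $B=B_0$ or $\#B\le\sqrt D$. Then $\mu(B)=o(\ell)$, by
Lemma~\ref{smallsets}. There are $u_1,\dots,u_j\in U$, with $0\le j<k$, such
that the class of
$$z_0=(u_j-1)\cdots(u_1-1)x$$
is nonzero and fixed by $U$. The point $z_0$ is a signed sum of $2^j$ points of
$B$. Let $z_0'\in Hz_0$ be given by Lemma~\ref{kill}(2). The torsion point
$\xi=z_0-z_0'$ lies in a field generated by at most $2^k$ points of $B$. So
$\fd(K(\xi))\le(1+o(1))\ell$ by \eqref{inblock}, and
Corollary~\ref{torsionfield} gives $\|\ann(\xi)\|\le D^{1+o(1)}$. Choose
$0\ne\alpha\in\ann(\xi)$ with $\|\alpha\|\le D^{1+o(1)}$. Then $z=\alpha z_0$
has the required properties. By \eqref{minimal},
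\begin{equation}\label{count}
D^{1-1/\kappa-o(1)}\le\deg z\le[G:H]\cdot\#Hz\le D^{1+o(1)}/\#B,
\end{equation}
which is the bound for $\#B$.

In general, take a maximal chain of blocks $B_0\subset B_1\subset\dots\subset B$.
The stabilizer of $B_{i+1}$ acts primitively on the translates of $B_i$ inside
$B_{i+1}$. By the first paragraph, applied to $B_{i+1}$, this primitive group
has a normal $p$-subgroup of bounded index. A nontrivial normal $p$-subgroup of
a primitive group is elementary abelian, and is an irreducible module for the
quotient. So the primitive group has bounded order, and
$\#B_{i+1}\le C\#B_i$. If the case already treated applies to $B_i$, then
$\#B_{i+1}\le CD^{1/\kappa+o(1)}\le\sqrt D$, so it applies to $B_{i+1}$. By
induction it applies to $B$.
\end{proof}

\subsection{A primitive group}
By Lemma~\ref{lowrank}, the block $X$ has rank at least $k$ when $D$ is large.
From now on, $B$ is a minimal block of rank at least $k$, and $H$ is its
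stabilizer. Let $B'$ be a maximal block properly contained in $B$. The group $H$
acts primitively on the set $\Omega$ of translates of $B'$ inside $B$. We write
$\omega_0$ for $B'$ viewed as an element of $\Omega$. Since $B'$ has rank less
than $k$, Lemmas~\ref{lowrank} and \ref{smallsets} give
\begin{equation}\label{Bprime}
\#B'\le D^{1/\kappa+o(1)},\qquad\mu(B')=o(\ell).
\end{equation}

Choose $x_1,\dots,x_k\in B$ with independent classes, and let
$M=K(x_1,\dots,x_k)$. By Corollary~\ref{independent} and \eqref{choices},
\begin{equation}\label{big}
\fd(M)\ge(2+\epsilon/2)\ell
\end{equation}
for large $D$. In view of \eqref{inblock} and Lemma~\ref{smallsets}, this forces
\begin{equation}\label{Blarge}
\#B>\sqrt D .
\end{equation}

For $\sigma\in H$, let $\eta(\sigma)$ be the proportion of $\Omega$ that
$\sigma$ moves. Put
$$\cE=\{\sigma\in H:0<\eta(\sigma)<1/2-\delta\},\qquad
E=\sum_{\sigma\in\cE}\fm(\sigma)\eta(\sigma).$$
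By invariance under conjugation, $E=\fm\{\sigma\in\cE:\sigma\omega\ne\omega\}$
for each $\omega\in\Omega$. In the same way, \eqref{upper} gives
$$\fm(G\setminus H)+\sum_{1\ne\sigma\in H}\fm(\sigma)\eta(\sigma)
=\fm\{\sigma\in G:\sigma B'\ne B'\}\le\ell+C .$$
Suppose that $\sigma$ moves $x_i$. Then one of four things happens:
$\sigma\notin H$; or $\eta(\sigma)\ge1/2-\delta$; or $\sigma\in\cE$ and
$\sigma$ moves the translate of $B'$ containing $x_i$; or $\sigma$ moves $x_i$
within that translate. Therefore
$$\fd(M)\le\frac{\ell}{1/2-\delta}+kE+k\,\mu(B')+C .$$
By \eqref{choices}, \eqref{Bprime} and \eqref{big}, the next proposition gives a
contradiction, and so proves Theorem~\ref{main}.

\begin{proposition}\label{key}
We have $E/\ell\to0$ along a subsequence of our points $x$.
\end{proposition}

\subsection{Elements of small support}
We use the following form of the theorem of Guralnick and Magaard (\cite{GM}).
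It can also be read off from Burness and Guralnick (\cite[Theorem 4]{BuGu}). In
their list, the almost simple groups other than $A_m$ and $S_m$ acting on
subsets have minimal degree at least $1/2-o(1)$ times the degree.

\begin{theorem}[Guralnick--Magaard]\label{mindeg}
For each $\delta>0$ there is a constant $C(\delta)$ with the following property.
Suppose that a primitive permutation group on a finite set $\Omega$ has a
nontrivial element that moves fewer than $(1/2-\delta)\#\Omega$ points. Then
$\Omega=\Gamma^s$ for some $s\ge1$, the group is contained in
$\Sym(\Gamma)\wr S_s$ with its product action, and one of the following holds.
\begin{enumerate}
\item $\#\Gamma\le C(\delta)$.
\item $\Gamma$ is the set of $j$-element subsets of $\{1,\dots,m\}$, where
$1\le j<m/2$, and the group lies between $A_m^s$ and $S_m\wr S_s$.
\end{enumerate}
\end{theorem}

In case (2) we regard $\omega\in\Omega$ as a subset of the disjoint union of $s$
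copies of $\{1,\dots,m\}$, with $j$ points in each copy. For $\sigma\in S_m^s$,
we let $\supp\sigma$ be the set of points of this union that $\sigma$ moves. We
need two more lemmas.

\begin{lemma}\label{onepoint}
In case (2), let $\sigma\in S_m^s$ move a proportion $\eta<1/2-\delta$ of
$\Omega$. Then the proportion of $\omega\in\Omega$ with
$\#(\omega\cap\supp\sigma)=1$ is at least $c(\delta)\eta$.
\end{lemma}

\begin{proof}
Write $\sigma=(\sigma_i)$, choose $\omega=(\omega_i)$ at random, and consider
only those $i$ with $\sigma_i\ne1$. Let $u_i=\#\supp\sigma_i$. Let $\alpha_i$ be
the probability that $\omega_i$ misses $\supp\sigma_i$, let $\beta_i$ be the
probability that it contains $\supp\sigma_i$, and let
$\gamma_i=1-\alpha_i-\beta_i$. Since $j\le m/2$, we have $\beta_i\le\alpha_i$.
Also $\beta_i\le\gamma_i$, because $\omega_i$ is at least as likely to contain
exactly one of two given points as to contain both.

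Two subsets of $\supp\sigma_i$ that differ by the exchange of one point cannot
both be $\sigma_i$-invariant. So, among the nonempty proper subsets of a given
size, at most half are invariant. It follows that
$\prod(1-\gamma_i/2)>1/2+\delta$, whence $\gamma_i<1-2\delta$ and
$\sum\gamma_i<2$. Thus $\alpha_i\ge\max(\delta,1-2\gamma_i)$ and
$\prod\alpha_i\ge c(\delta)$. The proportion in the statement is
$$\Bigl(\prod_i\alpha_i\Bigr)\sum_i\frac{u_ij}{m-u_i-j+1}
\ \ge\ c(\delta)\sum_i\frac{u_ij}m\ \ge\ c(\delta)\eta .\qedhere$$
\end{proof}

\begin{lemma}\label{noalt}
Let $H'$ be a subgroup of $G$, and let $Y\subset L$ be a finite $H'$-stable set
contained in one class. If $m$ is large in terms of $r$ and $p$, then $A_m$ is
not a composition factor of the group induced by $H'$ on $Y$.
\end{lemma}

\begin{proof}
The elements of $H'$ that fix $\tor\cap L$ pointwise form a normal subgroup,
which acts on $Y$ by translations. The quotient is a subquotient of some
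$\GL_{r'}(\cO/\fa)$. So a nonabelian composition factor is a subquotient of a
finite subgroup of $\GL_{r'}(\overline{\mathbb{F}}_p)$. Fix a prime
$p'>\max(r,p)$. A subgroup of $\GL_{r'}(\overline{\mathbb{F}}_p)$ whose order is
a power of $p'$ is diagonalizable, and hence is generated by $r$ elements. But
$A_m$ contains $(\bZ/p'\bZ)^{r+1}$ when $m$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We may assume that $\cE$ is not empty, so that Theorem~\ref{mindeg} applies to
the image of $H$ in $\Sym(\Omega)$. An element that permutes the $s$ coordinates
nontrivially fixes at most a proportion $1/\#\Gamma\le1/2$ of $\Omega$. Hence
every element of $\cE$ acts through $\Sym(\Gamma)^s$. After passing to a
subsequence, we are in one of three cases.

\smallskip
\emph{Case 1. The size of $\Gamma$ is bounded.}

An element of $\cE$ fixes more than half of $\Omega$, so it acts nontrivially in
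at most $C$ coordinates. Since $s\le\log_2D$, there are at most $(\log D)^C$
possibilities for $\sigma\omega_0$ with $\sigma\in\cE$. By \eqref{Bprime}, there
are at most $\sqrt D$ possibilities for $\sigma x$. So $E=o(\ell)$, by
Lemma~\ref{smallsets}.

\smallskip
In the other two cases, Theorem~\ref{mindeg}(2) holds and $m\to\infty$. We will
repeatedly use the following remark.
\begin{itemize}
\item[$(*)$] If a finite group maps onto $\Alt(J)$, where $\#J\ge5$, then so
does each of its subgroups of index less than $\#J$.
\end{itemize}

\emph{Case 2. We have $m\to\infty$ and $m\le D^{1/2+\epsilon/4}$.}

Let $z$ be the point given by Lemma~\ref{lowrank} for the block $B'$. For
$\omega\in\Omega$ put
$$Z_\omega=\{\sigma z:\sigma\in H,\ \sigma\omega_0=\omega\}.$$
Then $\#Z_\omega\le D^{o(1)}$, and the set $\overline Z_\omega$ of classes of
$Z_\omega$ has at most $C$ elements.

We claim that the sets $\overline Z_\omega$ are distinct. If not, then by
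primitivity they are all equal, so $\#H\bar z\le C$. By Lemma~\ref{noalt}, the
group induced by $H$ on $Hz$ then has no composition factor $A_m$. So the kernel
of this action is nontrivial on $\Omega$, and is therefore transitive on
$\Omega$. It follows that $Hz=Z_{\omega_0}$. Now \eqref{count} holds for the
block $B$, which contradicts \eqref{Blarge}. This proves the claim.

Fix a point $a$ of $\omega_0$. Let $J$ consist of $a$ and of the points outside
$\omega_0$ in the same copy of $\{1,\dots,m\}$. Thus $\#J>m/2$, and the image of
$H$ contains $\Alt(J)$. For $b\in J$ write $Z_b$ for $Z_\omega$, where
$\omega=(\omega_0\setminus\{a\})\cup\{b\}$. By $(*)$, the image of the
stabilizer of a class in $\overline Z_b$ contains $\Alt(J\setminus\{b\})$. So
this class lies either in all the sets $\overline Z_{b'}$ with $b'\in J$, or
only in $\overline Z_b$. In the second case we call it \emph{private} to $b$.
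The sets $\overline Z_b$ are distinct and of equal size, so each contains a
private class.

Choose $z_a\in Z_{\omega_0}$ whose class is private to $a$. Let $\cZ_a$ be the
set of points of $\bigcup_{b\ne a}Z_b$ whose classes are private. Suppose that
$\sigma\in\cE$ and $\omega_0\cap\supp\sigma=\{a\}$. Then $\sigma$ permutes the
sets $Z_b$ and moves $a$, so $\sigma z_a\in\cZ_a$. Lemma~\ref{onepoint} and
invariance under conjugation now give
\begin{equation}\label{case2}
E\le C\,\fm\{\sigma\in\cE:\#(\omega_0\cap\supp\sigma)=1\}
\le C\sum_{a\in\omega_0}\fm\{\sigma:\sigma z_a\in\cZ_a\}.
\end{equation}

Let $c_1,\dots,c_4$ be classes private to $b_1,\dots,b_4$, where $b_1\ne b_2$
and $b_3\ne b_4$, and suppose that $c_1-c_2=c_3-c_4$. By $(*)$, the image of the
common stabilizer of $c_1$, $c_2$ and $c_3$ contains
$\Alt(J\setminus\{b_1,b_2,b_3\})$. This stabilizer also fixes $c_4$, so
$b_4\in\{b_1,b_2\}$. By symmetry, $\{b_3,b_4\}=\{b_1,b_2\}$. Since $\Alt(J)$ is
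doubly transitive, the class $c_1-c_2$ has at least $\binom{\#J}2$ conjugates.

We have $\#\cZ_a\le mD^{o(1)}$. Hence $Q(z_a,\cZ_a)\le D^{o(1)}$ and
$$(\#\cZ_a)^2\,\hhat(z_a)\le m^2D^{1-\kappa+o(1)}\le D^{-\epsilon/2+o(1)}.$$
The sum in \eqref{case2} has $js\le\log_2D$ terms. So Proposition~\ref{sieve}
gives $E=o(1)$.

\smallskip
\emph{Case 3. We have $m>D^{1/2+\epsilon/4}$.}

Since $\#\Omega\le D$, we have $j=s=1$ and $\Omega=\{1,\dots,m\}$. Also
$\#B'\le D/m<m/2$. Let $N$ be the normal subgroup of $H$ that fixes $\tor\cap L$
pointwise. By Lemma~\ref{noalt}, it is transitive on $\Omega$. So the block
$NB_0\subset B$ has more than $\sqrt D$ elements, and by Lemma~\ref{lowrank} it
has rank at least $k$. As $B$ was chosen minimal, $NB_0=B$. Thus $N$ is
transitive on $\overline B$.

Let $x'\in B_0$ be given by Lemma~\ref{kill}(2) for the point $x$ and the group
$H$. Put $\xi=x-x'$. The $G$-orbit of $(x,x')$ has at most $D\,\#B_0$ elements.
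It maps onto the orbit of $\xi$, with fibers of size at least $\#\overline B$,
because $N$ fixes $\xi$. By \eqref{open}, there is a nonzero
$\alpha\in\ann(\xi)$ with $\|\alpha\|\le D^{1+o(1)}\#B_0/\#\overline B$. Put
$$z=\alpha x,\qquad\cZ=\alpha(B\setminus B').$$
Then $E\le\fm\{\sigma:\sigma z\in\cZ\}$, and each class contains at most
$D^{o(1)}$ points of $\cZ$. Since $\#\overline B\cdot\#B_0=\#B\le D$, we get
\begin{equation}\label{case3}
(\#\cZ)^2\,\hhat(z)\le D^{1+o(1)}\,\#\overline B\,\#B_0\,\hhat(x)
\le D^{-\epsilon+o(1)}.
\end{equation}

To bound $Q(z,\cZ)$, consider classes $c_1,\dots,c_4\in\overline B$ lying over
$b_1,\dots,b_4\in\Omega$, where $b_1\ne b_2$ and $b_3\ne b_4$. We claim that
\begin{equation}\label{sidon}
c_1-c_2=c_3-c_4\quad\Longrightarrow\quad
(c_3,c_4)=(c_1,c_2)\ \text{ or }\ (c_3,c_4)=(-c_2,-c_1).
\end{equation}
Fewer than $m/2$ classes lie over each point of $\Omega$. Applying $(*)$ three
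times, as in Case 2, we get $\{b_3,b_4\}=\{b_1,b_2\}$. If $b_3=b_1$, put
$c_0=c_1-c_3=c_2-c_4$. If $b_3=b_2$, put $c_0=c_1+c_4=c_2+c_3$. We must show
that $c_0=0$.

By $(*)$ and the two expressions for $c_0$, the image of the stabilizer of $c_0$
in $H$ contains both $\Alt(\Omega\setminus\{b_1\})$ and
$\Alt(\Omega\setminus\{b_2\})$. So it contains $A_m$. Choose $y_1$ and $y_2$ in
the translate $b_1$ of $B'$ such that $y=y_1\pm y_2$ has class $c_0$. By
Lemma~\ref{noalt}, the image of the stabilizer of $y$ in $H$ still contains
$A_m$. Hence the $G$-orbit of $(y_1,y_2)$, which has at most $D\,\#B'$ elements,
maps onto the orbit of $y$ with fibers of size at least $m$. Thus
$$\deg y\le D\,\#B'/m\le(D/m)^2<D^{1-\epsilon/2}.$$
Since $\hhat(y)\le2\hhat(x)$, it follows from \eqref{minimal} that $y$ is
torsion. This proves \eqref{sidon}.

Now let $\cZ_i$ be one of the parts in the definition of $Q(z,\cZ)$, and let
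$w_i$ be the number of classes that it meets. Then $\#\cZ_i\le w_iD^{o(1)}$ and
$\sum w_i\le\#\overline B$. As $H$ is transitive on $\overline B$, there are
$w_i\,\#\overline B$ pairs $(c_1,c_2)$, lying over distinct points of $\Omega$,
such that $\alpha(c_1-c_2)$ is in the Galois orbit that defines $\cZ_i$. By
\eqref{sidon}, this orbit has at least $w_i\,\#\overline B/2$ elements.
Therefore
$$Q(z,\cZ)\le D^{o(1)}\sum_i\frac{2w_i}{\#\overline B}\le D^{o(1)}.$$
By \eqref{case3} and Proposition~\ref{sieve}, we have $E=o(1)$. This completes
the proof of Proposition~\ref{key}, and with it the proof of
Theorem~\ref{main}.
\end{proof}

\section{Further directions}\label{further}

The inequality \eqref{conj} remains open. For our method, the most serious
obstacle already appears when $G$ is the full symmetric group $S_D$ and inertia
acts by transpositions. Different conjugates of $x$ then share almost none of
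their ramification, so the argument rests on Proposition~\ref{sieve}. That
proposition has to detect a bias of size about $1/D$ in the distribution of the
differences $x-x'$. Corollary~\ref{mahler}(2) only detects a bias larger than
$\hhat(x)^{1/2}$. An exponent below $2$ would seem to need a new idea in this
case.

We have not made the constant in Theorem~\ref{main} explicit. Doing so along
these lines would require a bound for the index in the open image theorem,
which enters through the conjugates of $x$ that differ by torsion points.

Finally, one may ask for the analog of Theorem~\ref{main} for abelian
$t$-modules of higher dimension. The chain rule \eqref{chain} has a counterpart
for these, but Lemma~\ref{energy} belongs to potential theory on the line, and
a substitute for it would be needed.

\begin{thebibliography}{99}

\bibitem{AD} F.~Amoroso and S.~David, \emph{Le probl\`eme de Lehmer en dimension
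sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the
Berkovich projective line}, Math. Surveys Monogr., vol. 159, Amer. Math. Soc.,
2010.

\bibitem{BG} V.~Bosser and A.~Galateau, \emph{Lower bounds for the canonical
height on Drinfeld modules}, Int. Math. Res. Not. (2019), no.~1, 165--200.

\bibitem{BuGu} T.~C. Burness and R.~M. Guralnick, \emph{Fixed point ratios for
finite primitive groups and applications}, Adv. Math. \textbf{411} (2022);
arXiv:2112.03967.

\bibitem{DP} S.~David and A.~Pacheco, \emph{Le probl\`eme de Lehmer ab\'elien
pour un module de Drinfeld}, Int. J. Number Theory \textbf{4} (2008),
1043--1067.

\bibitem{Demangos} L.~Demangos, \emph{Lehmer problem and Drinfeld modules},
J. Number Theory \textbf{189} (2018); arXiv:1302.0152.

\bibitem{Denis} L.~Denis, \emph{Hauteurs canoniques et modules de Drinfeld},
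Math. Ann. \textbf{294} (1992), 213--223.

\bibitem{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of
irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{Drinfeld} V.~G. Drinfeld, \emph{Elliptic modules}, Mat. Sb.
\textbf{94(136)} (1974), 594--627.

\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution
quantitative des points de petite hauteur sur la droite projective}, Math. Ann.
\textbf{335} (2006), 311--361.

\bibitem{GaMa} A.~Galateau and V.~Mah\'e, \emph{Some consequences of Masser's
counting theorem on elliptic curves}, Math. Z. \textbf{285} (2017), 613--629.

\bibitem{Gardeyn} F.~Gardeyn, \emph{Une borne pour l'action de l'inertie sauvage
sur la torsion d'un module de Drinfeld}, Arch. Math. \textbf{79} (2002),
241--251.

\bibitem{Ghioca} D.~Ghioca, \emph{The local Lehmer inequality for Drinfeld
modules}, J. Number Theory \textbf{123} (2007), 426--455.

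\bibitem{GT} D.~Ghioca and T.~J. Tucker, \emph{Equidistribution and integral
points for Drinfeld modules}, Trans. Amer. Math. Soc. \textbf{360} (2008),
4863--4887; arXiv:math/0609120.

\bibitem{Goss} D.~Goss, \emph{Basic structures of function field arithmetic},
Springer, 1996.

\bibitem{GM} R.~Guralnick and K.~Magaard, \emph{On the minimal degree of a
primitive permutation group}, J. Algebra \textbf{207} (1998), 127--145.

\bibitem{HS} M.~Hindry and J.~H. Silverman, \emph{On Lehmer's conjecture for
elliptic curves}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr.
Math., vol.~91, Birkh\"auser, 1990, 103--116.

\bibitem{Laurent} M.~Laurent, \emph{Minoration de la hauteur de N\'eron--Tate},
S\'eminaire de Th\'eorie des Nombres, Paris 1981--1982, Progr. Math., vol.~38,
Birkh\"auser, 1983, 137--151.

\bibitem{Lehmer} D.~H. Lehmer, \emph{Factorization of certain cyclotomic
functions}, Ann. of Math. \textbf{34} (1933), 461--479.

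\bibitem{Mahler} K.~Mahler, \emph{An inequality for the discriminant of a
polynomial}, Michigan Math. J. \textbf{11} (1964), 257--262.

\bibitem{Masser} D.~W. Masser, \emph{Counting points of small height on elliptic
curves}, Bull. Soc. Math. France \textbf{117} (1989), 247--265.

\bibitem{Mello} J.~Mello, \emph{An elliptic Lehmer bound of exponent one at a
supersingular prime}, preprint (2026), arXiv:2611.32749.

\bibitem{PR} R.~Pink and E.~R\"utsche, \emph{Adelic openness for Drinfeld
modules in generic characteristic}, J. Number Theory \textbf{129} (2009),
882--907.

\bibitem{Poonen} B.~Poonen, \emph{Local height functions and the Mordell--Weil
theorem for Drinfeld modules}, Compositio Math. \textbf{97} (1995), 349--368.

\bibitem{PoonenSS} B.~Poonen, \emph{Drinfeld modules with no supersingular
primes}, Internat. Math. Res. Notices (1998), no.~3, 151--159.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math., vol.~67,
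Springer, 1979.

\end{thebibliography}

\end{document}
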